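\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tt}{T_{\rm tot}}
\newcommand{\Pint}{P_{\rm int}}
\newcommand{\dphi}{\partial_\phi}

\begin{document}

\title{Intensity-independent preparation of nondegenerate coherent superpositions\\
in ladder systems assisted by Stark shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a Stark-assisted technique that prepares an equal superposition of the end
states of a ladder, with weights and relative phase independent of the intensity of every
laser. We first show that, in a three-state ladder, no technique that follows an
eigenvector of the Hamiltonian can do this. We overcome the limit by modulating two of the
driving fields. For a ladder with any number of states, and intensities that vary
independently over any fixed range, we prove that (i) the error decreases exponentially
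with the switching time of the pulses, (ii) the intermediate-state population can be kept
arbitrarily small at all times, and (iii) infidelity $\epsilon$ is reached with pulse area
$O(L\ln L)$, where $L=\ln(1/\epsilon)$, while every technique needs an area at least
proportional to $L$. Four such pulse sequences give any other superposition. We discuss
decay, detuning errors and an implementation in mercury.
\end{abstract}

\maketitle

\section{Introduction}

A medium prepared in an equal superposition of its ground state and a high-lying state is
an efficient frequency converter~\cite{Jain}. Such superpositions are also the starting
point of Ramsey spectroscopy and of many quantum gates. High-lying states are reached by
multiphoton transitions, usually driven by several lasers. Each laser has its own beam
profile and its own shot-to-shot fluctuations, so neither the Rabi frequencies nor their
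ratios are the same for all atoms.

Adiabatic passage makes complete population transfer insensitive to such
variations~\cite{RMP}. For superpositions, Sangouard, Yatsenko, Shore and
Halfmann~\cite{SACS} introduced Stark-assisted coherent superposition (SACS), in which a
Stark-shifting pulse is followed by two coincident driving pulses. SACS tolerates changes
of the Stark intensity and a common change of the two driving intensities. The weights of
its final state, however, are set by the ratio of the two Rabi frequencies. Here we remove
this dependence, without passing population through the intermediate state.

We consider a ladder of $N\ge3$ states $\psi_1,\dots,\psi_N$, in which field $n$ links
states $n$ and $n+1$. The system of ref.~\cite{SACS} is the case $N=3$. In the rotating wave
approximation (RWA), with $\hbar=1$,
\be\label{H}
H(t)=\sum_{n=1}^{N-1}\frac{\Omega_n(t)}{2}\bigl(|n\rangle\langle n+1|+|n+1\rangle\langle n|\bigr)
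+\sum_{n=2}^{N}\Delta_n(t)\,|n\rangle\langle n| .
\ee
The $\Omega_n$ are Rabi frequencies. The $\Delta_n$ are cumulative detunings, including the
shifts produced by a nonresonant Stark laser. At multiphoton resonance
$\Delta_N=-\Delta_S(t)$, where $\Delta_S$ is the Stark shift of the uppermost state. We write
$C_n$ for the amplitudes in the rotating frame, $P_n=|C_n|^2$, and
$\Pint=P_2+\dots+P_{N-1}$. The atom starts in $\psi_1$, and the target is
\be\label{target}
\Psi_+=\frac{1}{\sqrt2}\left[\psi_1+i^{\,2-N}\psi_N\right].
\ee
Any other relative phase is obtained by changing the optical phase of the last field.

Section~\ref{sec-medium} states the robustness we require.
Section~\ref{sec-background} reviews the existing adiabatic techniques and shows why they
cannot provide it. Section~\ref{sec-main} describes the new technique, proves its error
bound and shows that its pulse area is nearly optimal. Section~\ref{sec-impl} treats
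implementation, other superpositions and competing methods.

\section{Maximum coherence under inhomogeneous illumination}\label{sec-medium}

Suppose a given atom experiences Rabi frequencies $\alpha_n\Omega_n(t)$ and a Stark shift
$\alpha_S\Delta_S(t)$. The constant factors are unknown and independent, with
\be\label{box}
1/\rho\le\alpha_1,\dots,\alpha_{N-1},\alpha_S\le1 .
\ee
The range $\rho>1$ is fixed but need not be close to 1.

The polarization that drives wave mixing is proportional to the coherence
$C_1^*C_N$~\cite{Jain,SACS}, whose modulus cannot exceed $1/2$. The fidelity of the final
state is
\be
F=|\langle\Psi_+|\Psi\rangle|^2=\tfrac12(P_1+P_N)+{\rm Re}\bigl(i^{N-2}C_1^*C_N\bigr).
\ee
Our requirement is that $1-F\le\epsilon$ throughout the range (\ref{box}). The average of
$C_1^*C_N$ over any distribution of intensities in that range then has modulus at least
$1/2-\epsilon$. The requirement thus controls the phase as well as the populations.

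\section{Adiabatic preparation of coherent superpositions}\label{sec-background}

In this section $N=3$.

\subsection{F-STIRAP and SACS}

Fractional stimulated Raman adiabatic passage (F-STIRAP)~\cite{FSTIRAP}, its chirped
version~\cite{CFSTIRAP} and SACS~\cite{SACS} all aim at the dark state, which is proportional
to $\Omega_2\psi_1-\Omega_1\psi_3$. If the ratio of the Rabi frequencies is $\rho$ instead of 1,
its infidelity to the nearest equal superposition is
\be\label{floor}
\frac{(\rho-1)^2}{2(\rho^2+1)} .
\ee
This is $10\%$ for $\rho=2$, however slow the pulses are.

\subsection{Half-SCRAP}

In half-completed Stark-chirped rapid adiabatic passage (half-SCRAP)~\cite{halfSCRAP}, a
Stark shift is removed while a two-state coupling is present. The resulting eigenvector has
equal weights for any coupling strength, provided that no detuning remains. A two-photon
coupling, however, is accompanied by a differential light shift of magnitude
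$|\Omega_1^2-\Omega_2^2|/4|\Delta_2|$. This restores the dependence on the ratio.

\subsection{A limit common to these techniques}

Each of these techniques follows an instantaneous eigenvector of $H(t)$ until the driving
fields are removed. We show that no choice of shapes, delays, chirps or Stark shifts can
make such a technique meet our requirement.

Take any instant at which $p=|\Omega_1|/2$ and $q=|\Omega_2|/2$ are nonzero. Once the phases of
the fields are absorbed into the basis states, the eigenvectors are real. An eigenvector
proportional to $(1,y,w)$, with $w\ne0$, has eigenvalue $py$. The other two rows of the
eigenvalue equation give
\[
\Delta_2\,y=py^2-p-qw,\qquad \Delta_3=y\,(p-q/w).
\]
Multiplying the first relation by $p-q/w$ yields the exact identity
\be\label{identity}
q^2-p^2-\Delta_2\Delta_3=-p^2\frac{P_2}{P_1}\pm pq\,\frac{1-2P_1}{\sqrt{P_1P_3}} .
\ee
Suppose the infidelity to some equal superposition is at most $s^2<1/4$. Then $P_1$ and
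$P_3$ are within $s$ of $1/2$, and $P_2\le2s$. The right side of eqn.~(\ref{identity}) is
therefore at most $4s(p^2+pq)/(1-2s)$ in modulus.

Now compare two atoms with the same Stark shift and with couplings $(\rho p,q)$ and
$(p,\rho q)$. They share the value of $\Delta_2\Delta_3$, so subtraction gives
\[
(\rho^2-1)(p^2+q^2)\le\frac{4s}{1-2s}\bigl[(\rho^2+1)p^2+2\rho pq\bigr]
\le\frac{12\rho^2s}{1-2s}\,(p^2+q^2).
\]
Hence $s\ge(1-\rho^{-2})/14$. At least one of the two atoms has
\be\label{nogo}
1-F\ge\frac{(1-\rho^{-2})^2}{196}.
\ee
The bound does not depend on the size of the fields, so it persists as they vanish.

\section{Modulated Stark-assisted coherent superposition (M-SACS)}\label{sec-main}

\subsection{Basic principles}

We keep the pulse order of SACS: the Stark pulse comes first, and it ends while the driving
fields are still present. All carriers are resonant and unchirped, so the $\Delta_n$ consist
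of Stark shifts only. The first and last fields are amplitude modulated at a frequency $\nu$:
\be\label{fields}
\Omega_1=a_1(t)\cos\phi,\qquad
\Omega_n=a_n(t)\quad(1<n<N-1),\qquad
\Omega_{N-1}=a_{N-1}(t)\cos\Bigl[\phi-(N-2)\frac\pi2-\vartheta\Bigr].
\ee
Here $\phi=\nu t+\phi_0$, with $\phi_0$ arbitrary, and $\vartheta$ allows for an error in the
relative phase of the modulations. The envelopes $a_n(t)$ may differ in size and shape.

For $N=3$ this is the quadrature modulation of Carrasco, Lourette, Sola and
Malinovsky~\cite{DE}. They used it to drive two-photon Rabi oscillations with little
intermediate population. They obtained the effective coupling at second order, also for
unequal amplitudes, and suggested combining it with rapid adiabatic passage for population
transfer. In their method the weights of a superposition are set by an effective pulse area.

In the variables $u_n=i^{n-1}C_n$ the Schr\"odinger equation is
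\be\label{u}
\dot u=(A+D)u,\qquad A_{n+1,n}=-A_{n,n+1}=\tfrac12\Omega_n,\qquad
D=-i\,{\rm diag}(0,\Delta_2,\dots,\Delta_N).
\ee
Let $e_n$ be the unit vectors and $e_\pm=(e_1\pm ie_N)/\sqrt2$. The target (\ref{target}) is
$e_+$. We will show that, to leading order, the pair $(u_1,u_N)$ evolves with the generator
\be\label{M0}
M_0=\begin{bmatrix}0&-g/2\\ g/2&i\Delta_S\end{bmatrix},\qquad
g(t)=\nu\cos\vartheta\prod_{n=1}^{N-1}\frac{a_n(t)}{2\nu}.
\ee
It contains no light shift from the driving fields. One of its eigenvectors moves from $e_1$,
when $\Delta_S\gg g$, to $e_+$, when $\Delta_S=0$ and $g>0$. The corresponding state is a
Floquet state rather than an eigenvector of $H(t)$, so eqn.~(\ref{nogo}) does not apply.

This argument leaves errors that are powers of $a_n/\nu$, and these depend on the
intensities. A conservation law removes them. Because $A$ is antisymmetric,
\be\label{I}
I=u^Tu=C_1^2-C_2^2+C_3^2-\cdots\qquad\hbox{obeys}\qquad \dot I=2u^TDu .
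\ee
Here $u^T$ is the transpose, without complex conjugation. Once the Stark pulse is over, $I$ is
exactly conserved for all intensities. A Floquet state with a small nonzero quasienergy must
then have $I=0$, because otherwise the phase of $I$ would advance from one period to the
next. When the driving fields are switched off, the intermediate states empty, and $I=0$
forces $u_N=\pm iu_1$. This last step needs no gap between the two end states.

\subsection{Error bound}

The driving fields act from $t_i$ to $t_f$, and the Stark pulse has died out by an
intermediate time $t_m$. Its rise before $t_i$ does not affect the state $\psi_1$. Let $T$ be
the switching time of the pulses, let $\Tt=t_f-t_i\ge T$, and let $\Omega$ bound the Rabi
frequencies. For a constant $K\ge1$ define
\be
\mu=\Omega/\nu,\qquad \gamma=\Omega\mu^{N-2}/K .
\ee
We make three assumptions, in which distances are measured in the complex $t$ plane.
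\begin{itemize}
\item[(A)] \emph{Smoothness.} Within distance $T$ of $[t_i,t_f]$ the functions $a_n$ and
$\Delta_n$ are analytic, with $|a_n|\le\Omega$ and $|\Delta_n|\le K\gamma$. They are real for
real $t$.
\item[(B)] \emph{Overlap.} On $[t_i,t_m]$ we have $g\ge0$, $\Delta_S\ge0$ and
$G=(g^2+\Delta_S^2)^{1/2}\ge\gamma$.
\item[(C)] \emph{Pulse order.} Within distance $T$ of $t_i$ and of $t_f$, $|a_n|\le\eta\Omega$.
Within distance $T$ of $[t_m,t_f]$, $|\Delta_n|\le\eta\gamma$.
\end{itemize}

\medskip\noindent\textbf{Main result.}
\emph{There is a constant $c>0$, depending only on $N$ and $K$, with the following property.
Assume (A)--(C), $\mu\le c$, $\gamma T\ge1/c$ and}
\be
\kappa\equiv\gamma\Tt\left(\eta+e^{-c\gamma T}\right)\le c .
\ee
\emph{Then the exact solution of eqn.~(\ref{u}) that starts in $\psi_1$ satisfies}
\be\label{main}
1-F=O(\kappa^2),\qquad \Pint(t)=O(\mu^2)\quad\hbox{\emph{for all }}t .
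\ee

Here and below, the constants in $O(\cdot)$ depend only on $N$ and $K$. The infidelity
contains no term that is a power of $\mu$. It can therefore be made arbitrarily small at
fixed intensities and fixed modulation frequency.

\subsection{Proof of the error bound}

We treat $\phi$ as an independent variable, as in adiabatic Floquet theory~\cite{Floquet}.
A dot denotes $\partial_t$ and $\langle\cdot\rangle$ denotes the mean over $\phi$. For
$X=\sum_kX_ke^{ik\phi}$ we use the norm $\|X\|=\sum_k\|X_k\|$, with operator norms on the
right. It is submultiplicative and bounds $X$ at every $\phi$. On functions of zero mean,
$\|\dphi^{-1}\|\le1$. We let $\tau\le T/8$ be a fixed fraction of $T$, chosen in step 3.
Taking $c$ small makes $\mu$, $\eta$, $\kappa$ and $1/(\gamma\tau)$ as small as we need.

Two tools are used. The first is unitarity. Suppose $v(t)$ solves eqn.~(\ref{u}) up to a
residual of norm at most $\sigma\|v\|$. By Gronwall's inequality, the exact solution that equals
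$v$ at a time $t_0$ obeys
\be\label{stab}
\|u(t)-v(t)\|\le\left(e^{\sigma\Tt}-1\right)\|v(t_0)\| .
\ee
The second is a form of the optimal truncation used in averaging and superadiabatic
theory~\cite{super}.

\medskip\noindent\textbf{Lemma.}
\emph{Consider $\dot X+\Lambda X=\mathcal F(t,X)$ in a Banach space, where $\mathcal F$ is
polynomial in $X$, and $\mathcal F$ and $\Lambda^{-1}$ are analytic in $t$. On the disc of radius
$\tau$ about $t_0$, suppose that $\|\Lambda^{-1}\|\le1/\omega$, that
$\|\mathcal F(t,0)\|\le\omega\beta$, and that $\mathcal F$ has Lipschitz constant at most
$\omega/4$ for $\|X\|\le2\beta$. Put}
\[
X^{(0)}=0,\qquad X^{(j+1)}=\Lambda^{-1}\bigl[\mathcal F(t,X^{(j)})-\dot X^{(j)}\bigr],\qquad
m=\lfloor\omega\tau/4\rfloor\ge1 .
\]
\emph{Then at $t_0$ the function $X=X^{(m)}$ satisfies $\|X\|\le2\beta$, and it solves the
equation up to a residual of norm at most $2\omega\beta\,2^{-\omega\tau/4}$.}

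\medskip
To prove this, let $b_j$ be the maximum of $\|X^{(j+1)}-X^{(j)}\|$ on the disc of radius
$\tau-4j/\omega$. Then $b_0\le\beta$. In $b_j$, the change of $\mathcal F$ contributes at most
$b_{j-1}/4$. By Cauchy's inequality, so does the change of the derivative. Hence
$b_j\le2^{-j}\beta$, and the iterates stay in the ball of radius $2\beta$. The residual equals
$\dot X^{(m)}-\dot X^{(m-1)}-\mathcal F(t,X^{(m)})+\mathcal F(t,X^{(m-1)})$, whose norm is at
most $\omega b_{m-1}/2$. This proves the lemma.

\medskip\noindent\emph{Step 1: elimination of the intermediate states.}
Let $E$ be the $N\times2$ matrix with columns $e_1$ and $e_N$. We seek solutions $u=V\xi$ with
$\dot\xi=M(t)\xi$ and $V=E+W(t,\phi)$. We require $W$ to have zero mean, only even harmonics in
rows 1 and $N$, and only odd harmonics in the other rows. Multiplication by $A$ preserves
these parities, by eqn.~(\ref{fields}). With
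\be
M=E^TDE+E^T\langle AW\rangle ,
\ee
the equation to be solved is
\be\label{W}
\dot W+\nu\dphi W=(A+D)V-VM=AE+AW-\langle AW\rangle+DW-WM .
\ee
The right side has zero mean and the same parities as $W$.

Apply the lemma with $\Lambda=\nu\dphi$, $\omega=8N\Omega$ and $\beta=1/16$. Both $\|A\|$ and
$\|D\|$ are at most $\omega/16$. The Lipschitz constant is at most
$\|A\|+2\|D\|+\|A\|/4<\omega/4$.

The hypotheses remain true if $\nu$ is replaced, in $\Lambda$ only, by any complex number of
modulus at least $\omega$. The resulting $W$ is a polynomial in $1/\nu$ with no constant term,
and $\|W\|\le1/8$. The Schwarz lemma then gives $\|W\|\le\omega/8\nu$. The residual $r$ of
eqn.~(\ref{W}) has norm at most $N\Omega\,2^{-2N\Omega\tau}$, and
$\Omega\tau\ge\gamma\tau/\mu\ge(\gamma\tau+1/\mu)/2$. Thus, within distance $T-\tau$ of $[t_i,t_f]$,
\be\label{Wbound}
\|W\|\le N\mu,\qquad \|r\|=O\bigl(\mu\gamma e^{-c\gamma T}\bigr).
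\ee
Within distance $T/2$ of $t_i$ or $t_f$ we may take $\beta=\eta/16$, which gives
$\|W\|\le\eta N\mu$.

By eqn.~(\ref{stab}), a normalized solution that lies in the span of $e_1$ and $e_N$ at $t_i$,
or at $t_f$, equals $V\xi+O(\mu\kappa)$ at all times. For every such solution,
\be\label{dark}
\Pint(t)=O(\mu^2),\qquad \Pint(t_i),\ \Pint(t_f)=O(\kappa^2).
\ee
This proves the second part of eqn.~(\ref{main}). Of the detunings, this step used only their
analyticity and the bound $|\Delta_n|\le\Omega$.

\medskip\noindent\emph{Step 2: the effective generator.}
We show that, within distance $T/2$ of $[t_i,t_f]$,
\be\label{dM}
\delta M\equiv M-M_0=O(\mu\gamma).
\ee

Consider first $M_{21}=\frac12\langle\Omega_{N-1}V_{N-1,1}\rangle$ as a polynomial in $1/\nu$.
Induction on the iterates, using the middle expression in eqn.~(\ref{W}), shows that $V_{n1}$
contains no power of $1/\nu$ below the $(n-1)$th. For $1<n<N$, only the term
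$A_{n,n-1}V_{n-1,1}$ contributes to that power. After $N-2$ iterations the lowest term of
$V_{N-1,1}$ is therefore
\[
\cos\Bigl[\phi-(N-2)\frac\pi2\Bigr]\prod_{n=1}^{N-2}\frac{a_n}{2\nu},
\]
and the lowest term of $M_{21}$ is $g/2$. For $|\nu|\ge\omega$ we have
$|M_{21}|\le\|A\|\|W\|\le\omega/128$. Cauchy's inequality for the higher coefficients gives
\be\label{M21}
\delta M_{21}=O\bigl(\omega(\omega/\nu)^{N-1}\bigr)=O(\mu\gamma).
\ee
Within distance $T/2$ of $t_i$ this bound gains a factor $\eta$.

The other entries are fixed by the antisymmetry of $A$. Put
$Q=\langle V^TV\rangle=1+\langle W^TW\rangle$. Equation (\ref{W}) gives
\be
\dot Q+QM+M^TQ=2E^TDE+2\langle W^TDW\rangle+\langle V^Tr+r^TV\rangle .
\ee
Here $Q=1+O(\mu^2)$, and $\dot Q=O(\mu^2/\tau)$ by Cauchy's inequality. Since
$M_0+M_0^T=2E^TDE$, we find
\[
\delta M+\delta M^T=O\bigl(\mu^2\|M\|+\mu\gamma\bigr).
\]
A $2\times2$ matrix is determined by its symmetric part and one off-diagonal entry. With
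eqn.~(\ref{M21}) and $M_0=O(\gamma)$, this gives $\|\delta M\|=O(\mu^2\|\delta M\|+\mu\gamma)$.
Equation (\ref{dM}) follows.

\medskip\noindent\emph{Step 3: adiabatic following up to $t_m$.}
The ratio $\zeta=\xi_2/\xi_1$ obeys
\be\label{ric}
\dot\zeta=M_{21}+(M_{22}-M_{11})\zeta-M_{12}\zeta^2 .
\ee
Within distance $3\tau$ of $[t_i,t_m]$, the functions $g$ and $\Delta_S$ differ by
$O(\gamma\tau/T)$ from their values at the nearest point of that interval. By (B), we can fix
$\tau/T$, depending only on $N$ and $K$, so that $G$ is analytic there and
\[
{\rm Re}\,G\ge3\gamma/4,\qquad {\rm Re}\,(G+\Delta_S)\ge\gamma/2 .
\]
Then $\zeta_0=ig/(G+\Delta_S)$ is analytic and $O(1)$. For $X=\zeta-\zeta_0$,
eqn.~(\ref{ric}) becomes
\be
\dot X-iGX=\tfrac12gX^2-\dot\zeta_0+\delta M_{21}+(\delta M_{22}-\delta M_{11})\zeta
-\delta M_{12}\zeta^2 .
\ee
The lemma applies with $\Lambda=-iG$, $\omega=\gamma/2$ and $\beta$ a constant multiple of
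$\mu+1/(\gamma T)$, because the Lipschitz constant is $O(\gamma\beta)$. Within distance $\tau$ of
$[t_i,t_m]$ we obtain a function $\zeta=\zeta_0+O(\beta)$ that solves eqn.~(\ref{ric}) up to
$O(\gamma e^{-c\gamma T})$. Near $t_i$ the quantities $\zeta_0$, $\dot\zeta_0/\gamma$ and
$\delta M_{21}/\gamma$ are all $O(\eta)$, so the lemma gives $\zeta(t_i)=O(\eta)$.

Define $\chi=V\,(1,\zeta)^T$ and $\lambda=M_{11}+M_{12}\zeta$. Equations (\ref{W}) and
(\ref{ric}) combine to give
\be\label{chi}
(\partial_t+\nu\dphi+\lambda)\chi=(A+D)\chi+O\bigl(\gamma e^{-c\gamma T}\bigr).
\ee
We have $\chi(t_i)=e_1+O(\eta)$, and the length of $\chi$ is at least $7/8$ for every $\phi$.
Apply eqn.~(\ref{stab}) to $v(t)=\exp(\int_{t_i}^t\lambda\,dt')\,\chi(t,\nu t+\phi_0)$. It gives
\be\label{um}
u(t_m)=z\,\chi(t_m,\nu t_m+\phi_0)+O(\kappa),\qquad z=O(1).
\ee

\medskip\noindent\emph{Step 4: the invariant is exponentially small.}
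Let $J=\chi^T\chi$. On the disc of radius $\tau$ about $t_m$, eqn.~(\ref{chi}) and (C) give
\be
\|\dot J+(\nu\dphi+2\lambda)J\|\le\gamma\sigma,\qquad \sigma=O\bigl(\eta+e^{-c\gamma T}\bigr).
\ee
On this disc $2\lambda=-i(G-\Delta_S)+O(\gamma\beta)$, so $\gamma/2\le|2\lambda|\le\nu/2$. The
inverse of $\nu\dphi+2\lambda$ therefore has norm at most $2/\gamma$. Let $j(R)$ be the maximum
of $\|J\|$ on the disc of radius $R$. Cauchy's inequality gives
\[
j(R)\le2\sigma+\tfrac12\,j(R+4/\gamma).
\]
We iterate this $\lfloor\gamma\tau/4\rfloor$ times and use $j(\tau)=O(1)$. The result is
$j(0)=O(\kappa)$, and hence $I(t_m)=O(\kappa)$ by eqn.~(\ref{um}). After $t_m$,
eqn.~(\ref{I}) gives $|\dot I|\le2\eta\gamma$. Thus
\be\label{Ismall}
I(t)=O(\kappa),\qquad t_m\le t\le t_f .
\ee

\medskip\noindent\emph{Step 5: switching off.}
Let $u_\pm$ be the components of $u$ along $e_\pm$. Then
\be\label{pm}
|u_+|^2+|u_-|^2=1-\Pint,\qquad 2|u_+u_-|=|u_1^2+u_N^2|\le|I|+\Pint .
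\ee
By eqns.~(\ref{dark}) and (\ref{Ismall}), these relations exclude $|u_+|=|u_-|$ on $[t_m,t_f]$.
At $t_m$ we have $\zeta=i+O(\eta+\beta)$, so $|u_+|>|u_-|$ there by eqn.~(\ref{um}). By
continuity this remains true at $t_f$, where therefore $|u_+|\ge1/2$. Equation (\ref{pm}) now
gives $u_-(t_f)=O(\kappa)$. Hence $1-F=|u_-|^2+\Pint=O(\kappa^2)$, which completes the proof.

\subsection{Optimization of the pulses}

A single choice of pulses serves the whole range (\ref{box}). Let $h(x)=\exp(-e^x)$ and
$\ell=\ln\gamma T$. Take $\vartheta=0$ and
\be\label{pulses}
a_n(t)=\alpha_n\Omega\,h\Bigl(-\frac t{2T}\Bigr)h\Bigl(\frac t{2T}-\ell\Bigr),\qquad
\Delta_S(t)=\alpha_SK\gamma\,h\Bigl(\frac t{2T}\Bigr),
\ee
with $t_i=-2\ell T$, $t_m=2\ell T$, $t_f=4\ell T$ and $K=(2e^2\rho)^{N-1}$. The intermediate
states may have Stark shifts of the same shape and either sign, with peak values up to
$K\gamma$.

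Condition (A) holds because $|h(x)|\le1$ for $|{\rm Im}\,x|\le1/2$. For $t\le0$ we have
$\Delta_S\ge K\gamma/(e\rho)\ge\gamma$. For $0\le t\le t_m$ we have $a_n\ge\Omega/(e^2\rho)$, and
so $g\ge\gamma$. This is (B). Finally, $|h(x)|\le\exp(-e^\ell/2)$ when
${\rm Re}\,x\ge\ell-1/2$ and $|{\rm Im}\,x|\le1/2$. This gives (C) with $\eta=Ke^{-\gamma T/2}$.

Equation (\ref{main}) now gives $1-F=O(e^{-c'\gamma T})$ for every atom, where $c'>0$ depends
only on $N$ and $\rho$. A small infidelity $\epsilon=e^{-L}$ is reached with $\gamma T=O(L)$. Since
$\Tt=6T\ln\gamma T$, the area $\mathcal A=\int|\Omega_n|\,dt$ of each pulse obeys
\be\label{upper}
\mathcal A\le\Omega\Tt=O\bigl(\mu^{2-N}L\ln L\bigr).
\ee

At fixed $N$, $\rho$ and $\mu$, no technique can improve this growth by more than the factor
$\ln L$. We show this by a polynomial approximation argument of the kind used for composite
pulses~\cite{LYC}. Allow arbitrary complex Rabi frequencies and detunings, and let
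$\mathcal A$ be the area of field 1 at $\alpha_1=1$. Let $f(\alpha_1)$ be the final amplitude
along $e_-$. Then $|f|\le\sqrt\epsilon$ on $[1/\rho,1]$. On the other hand $|f(0)|=1/\sqrt2$,
because without field 1 the atom stays in $\psi_1$. The Dyson series gives
$|f^{(k)}|\le(\mathcal A/2)^k$ for real $\alpha_1$.

Interpolate $f$ at $k+1$ equally spaced points spanning $[1/\rho,1]$, with
$k=\lfloor e\mathcal A\rfloor$, and evaluate the interpolant at $\alpha_1=0$. The remainder is at
most $(\mathcal A/2)^{k+1}/(k+1)!\le1/2$. The moduli of the Lagrange weights sum to at most
$[2k/(1-1/\rho)]^k/k!\le B^k$, where $B=2e\rho/(\rho-1)$. Hence
$1/\sqrt2\le1/2+B^{e\mathcal A}\sqrt\epsilon$, and so
\be\label{lower}
\mathcal A\ge\frac{L-\ln25}{2e\ln B}.
\ee

For $N=3$ the dependence on the intermediate population is optimal as well. By
eqn.~(\ref{upper}), keeping $P_2\le P_{\max}$ at fixed $\epsilon$ costs an area
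$O(P_{\max}^{-1/2})$. In any technique $|\dot C_1|=|\Omega_1C_2|/2$, and for $\epsilon\le0.01$ the
modulus of $C_1$ must fall by more than $0.2$. This requires
$\mathcal A\ge0.4\,P_{\max}^{-1/2}$.

\section{Proposed implementation of M-SACS}\label{sec-impl}

\subsection{Decay and detuning errors}

Let the intermediate states decay at rates $\Gamma_n\le\Gamma$, and put
$\hat\Gamma=\sum_n\Gamma_n|n\rangle\langle n|$. Let $u'$ solve eqn.~(\ref{u}) with the added term
$-\hat\Gamma u'/2$. Population that returns to the ladder after a decay can only raise the
fidelity above that of $u'$. We have
\[
\frac d{dt}\|u'-u\|^2=-u'^\dagger\hat\Gamma u'+{\rm Re}\,u^\dagger\hat\Gamma u',\qquad
\frac d{dt}\,u^\dagger u'=-\tfrac12u^\dagger\hat\Gamma u' .
\]
The integral of the first expression is nonnegative. The Cauchy--Schwarz inequality then gives
$\int u'^\dagger\hat\Gamma u'\,dt\le Y$, where $Y=\int u^\dagger\hat\Gamma u\,dt$. The second
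expression gives $|1-u^\dagger u'|\le Y/2$. Complete $u'$ to a unit vector with a component
outside the ladder. The triangle inequality for the trace distance yields
\be
1-F\le\bigl(\sqrt\epsilon+\sqrt Y\bigr)^2,\qquad Y=O(\Gamma\mu^2\Tt).
\ee
For $N=3$ and the pulses (\ref{pulses}), $Y=O(\Gamma L\ln L/\nu)$. At fixed driving
intensities, faster modulation and proportionally longer pulses thus make the loss arbitrarily
small, for any $\Gamma$. The uppermost state must outlive the pulses, as in SACS.

Next let the intermediate states have static detuning errors $\delta_n$, with
$|\delta_n|\le\delta\le\Omega/2$. Equation (\ref{dark}) holds both with and without them. By
Duhamel's formula, the final amplitude along $e_-$ changes by
$-i\sum_n\delta_n\int w_n^*u'_n\,dt$. Here $u'$ is the perturbed solution and $w$ is the
unperturbed solution that ends in $e_-$. Both have intermediate components $O(\mu)$. A further
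error $\delta_N$ in the multiphoton resonance changes the state by at most $|\delta_N|\Tt$.
Altogether,
\be\label{det}
\sqrt{1-F}\le O\bigl(\kappa+\delta\mu^2\Tt\bigr)+|\delta_N|\Tt .
\ee
For $N=3$ the one-photon term is $O(\delta L\ln L/\nu)$. The multiphoton detuning is not
suppressed. Doppler shifts, and light shifts caused by the driving fields through couplings
omitted from eqn.~(\ref{H}), must therefore be small.

\subsection{M-SACS in mercury atoms}

Reference~\cite{SACS} considers the ladder $6^1S_0$--$6^3P_1$--$7^1S_0$, driven at 254 and
408~nm. According to its data, intensities of $0.9$ and $1.9$~MW/cm$^2$ give peak Rabi
frequencies of $52$~ns$^{-1}$. A 1064~nm pulse of $5$~MW/cm$^2$ gives a Stark shift of about
$9$~ns$^{-1}$.

With $\nu=100$~ns$^{-1}$, each driving field consists of two sidebands 16~GHz on either side
of resonance. Equation (\ref{M0}) gives $g=a_1a_2/4\nu\approx7$~ns$^{-1}$, which calls for
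switching times of a few nanoseconds. In the dressed superposition the mean intermediate
population is $(a_1^2+a_2^2)/16\nu^2\approx3\%$. The lifetime of $7^1S_0$, about 36~ns, would
limit the attainable fidelity.

These figures are leading-order estimates only. We have not evaluated the constants in
eqn.~(\ref{main}), and we do not claim that it certifies this operating point.

\subsection{Alternative superpositions}

Unequal weights can be obtained with the same robustness. We use an echo modelled on the
BIR-4 pulses of magnetic resonance~\cite{BIR}. Let $U$ be the propagator of eqn.~(\ref{u}) for
one complete sequence. Equations (\ref{main}) and (\ref{dark}), with unitarity, give
\[
Ue_1=e^{i\Phi}e_+,\qquad Ue_N=e^{i\Phi'}e_-
\]
up to $O(\kappa)$. The phases $\Phi$ and $\Phi'$ depend on the intensities.

The mirrored sequence, $\Omega_n(t)\to-\Omega_n(-t)$ and $\Delta_n(t)\to\Delta_n(-t)$, has
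propagator $U^T=(U^*)^{-1}$. It sends $e_-$ to $e^{i\Phi}e_1$ and $e_+$ to $e^{i\Phi'}e_N$. A
shift $\theta$ of the optical phase of the last field conjugates a propagator by
$Z={\rm diag}(1,\dots,1,e^{i\theta})$.

Apply $U^T$, shift this phase, and then apply $U$, $U^T$ and $U$, with the same intensities
throughout. The total propagator is $Z^{-1}(UU^T)(UZU^T)$. The product of the two bracketed
factors multiplies $e_-$ by $e^{2i(\Phi+\Phi')}$ and $e_+$ by $e^{2i(\Phi+\Phi')+i\theta}$. The
unknown phases thus enter only as an overall factor. Apart from that factor,
\be
e_1\longrightarrow\cos\frac\theta2\,e_1-e^{-i\theta}\sin\frac\theta2\,e_N+O(\kappa).
\ee
The weights are set by $\theta$ alone. A further phase shift, common to all four sequences,
selects the relative phase. The bound $\Pint=O(\mu^2+\kappa^2)$ holds throughout.

\subsection{Comparison with adiabatic techniques}

For $N=3$, SACS, F-STIRAP and half-SCRAP with two independent driving lasers are all subject
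to eqn.~(\ref{nogo}). M-SACS uses the same three lasers as SACS and has no such floor. It also
does not need the driving envelopes to keep a fixed ratio as they vanish. The cost is two
synchronized amplitude modulations.

For even $N$, an unmodulated resonant chain with weak end links already has eigenvectors with
nearly equal weights on its two ends. These are the hybridized end states of the
Su--Schrieffer--Heeger model~\cite{SSH}, which are protected by the same sublattice symmetry
that underlies eqn.~(\ref{I}). For odd $N$ both ends lie on the same sublattice, and that
mechanism is absent. The modulation (\ref{fields}) provides the protection for every $N$.

\subsection{Comparison with composite and shaped pulses}

The composite Raman rotations of ref.~\cite{TV} correct an area error common to both fields,
but their angle is set by the ratio of the couplings. Other three-state sequences cancel the
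first few orders in a small error~\cite{Shi}. Independent errors can be corrected to any order
by applying two-state composite pulses~\cite{BHC} to one transition after the other. That
method places half of the population in state 2, so at bounded Rabi frequency
$\int P_2\,dt$ is at least of order $1/\Omega$. For M-SACS with $N=3$ this integral can be made
arbitrarily small.

Ensemble control theory provides existence results for robust pulses~\cite{LK} and, for
adiabatic population transfer, error bounds that are powers of the small
parameters~\cite{ensemble}. Exponential accuracy has recently been observed numerically for
robust, leakage-suppressing pulses on a directly driven transition~\cite{HG}. We know of no
earlier technique for a multiphoton superposition that has an exponential error bound, uniform
in all the intensities, while leaving the intermediate states nearly empty.

\section{Conclusions}

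In a three-state ladder, any superposition obtained by following an eigenvector of the RWA
Hamiltonian depends on the relative intensity of the driving lasers. Combining a Stark pulse
with modulated driving fields removes this dependence, for three states and for longer ladders.
A conservation law fixes the weights and the phase up to an exponentially small error. The
intermediate population can be made as small as desired, and the growth of the pulse area with
the required accuracy is optimal to within a factor $\ln\ln(1/\epsilon)$.

The results hold within the RWA, at multiphoton resonance, and with constants that we have not
optimized. Whether the doubly logarithmic factor can be removed remains open.

\end{document}
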